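\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\te}{\theta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\Det}{\mathrm{det}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title{Structure of degenerate modules over the Lie conformal superalgebra $CK_6$ and the Lie superalgebra $E(1,6)$}
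\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe all submodules and all singular vectors of the $E(1,6)$-module induced from an arbitrary irreducible $\gl_4$-module, of finite or infinite dimension. With one exception, it is reducible exactly when the cubic Capelli minors annihilate the inducing module. We also compute the homology of all the complexes of finite Verma modules, including the previously open second quadrant, and obtain the characters and ranks of all finite irreducible $CK_6$-modules.
\end{abstract}

\section{Introduction}

The classification of finite simple Lie conformal superalgebras \cite{FK} contains one exceptional algebra, the superalgebra $CK_6$ of \cite{CK2}. Its annihilation superalgebra is the $\ZZ$-graded Lie superalgebra $\fg=E(1,6)$, with $\fg_0\simeq\mathfrak{cso}_6\simeq\gl_4$. By \cite{CK,CL}, the finite irreducible $CK_6$-modules come from the irreducible quotients $L(F)$ of the induced modules $\Ind(F)$, where $F$ is a finite-dimensional irreducible $\fg_0$-module. Two problems arise: to decide when $\Ind(F)$ is reducible, or \emph{degenerate}, and to describe $L(F)$ when it is.

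Boyallian, Kac and Liberati \cite{BKL} solved the first problem for finite-dimensional $F$. They found all singular vectors by a computer calculation, using a bound on the degree that was later proved by Bagnoli \cite{B1}. The finite irreducible modules were classified in a different way by Mart\'inez and Zelmanov \cite{MZ}. The degenerate modules fill three quadrants $\mathbf A,\mathbf B,\mathbf C$ and are joined by morphisms into complexes. The homology of these complexes, which governs the second problem, was computed by Bagnoli \cite{B2} in the quadrants $\mathbf A$ and $\mathbf C$. The quadrant $\mathbf B$ was left there as an open question.

In the present paper we settle that question, and we remove the hypothesis $\dim F<\infty$ from the main theorems of \cite{BKL}. For \emph{every} irreducible $\fg_0$-module $F$ we prove the following.

\begin{itemize}
\item $\Ind(F)$ is degenerate if and only if the sixteen cubic Capelli minors annihilate $F$ and $F$ is not the one-dimensional module $\Det^{-2}$. In that case $\Ind(F)$ has an irreducible socle, and all its submodules are described explicitly in terms of $\gl_4$-modules (Theorem \ref{th:sub}).
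\item All singular vectors of $\Ind(F)$ are found (Theorem \ref{th:sing}). The non-trivial ones have degree $1$, $2$, $3$ or $5$. Those of degree $2$ form a new family, which exists only for infinite-dimensional $F$.
\end{itemize}

For finite-dimensional $F$ we deduce that every degenerate module has length two, except for one of length three, and that the complexes are exact throughout the quadrant $\mathbf B$ (Theorem \ref{th:complex}). One formula then gives the characters of all the degenerate irreducible quotients, and another gives their ranks (Theorem \ref{th:char}). The proofs use no computer and do not rely on the classification in \cite{BKL} or on the degree bound. We do not consider modules induced from $\fg_{\geq0}$-modules on which $\fg_{>0}$ acts non-trivially.

Our method is to split off the Clifford algebra generated by $\fg_{-1}$. This turns submodules of $\Ind(F)$ into subspaces of $(\CC^4\oplus\CC^{4*})\ot F$ that are stable under $\gl_4$ and sixteen explicit operators. The idea of decoupling free fermions goes back to Goddard and Schwimmer \cite{GS}, and the same Clifford algebra appears in Serganova's work \cite{S} on the centralizer of $\fg_{-2}$. We handle Capelli minors by the usual exterior calculus, see e.g.\ \cite{IU}. Modules built from arbitrary irreducible $\fg_0$-modules were studied by Chen and Mazorchuk \cite{CM} for superalgebras of type I, and by Hu and L\"u \cite{HL}, who give a sufficient condition for the irreducibility of tensor modules over the contact series. For cuspidal modules over the superconformal algebra $CK(6)$ see \cite{MMZ}.

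Section \ref{s2} presents $E(1,6)$ in terms of $\gl_4$ and introduces the induced modules. Section \ref{s3} carries out the reduction to the spin module. In Section \ref{s4} we state the two general theorems and prove them through a series of lemmas. Section \ref{s5} treats finite modules. Two trace computations are given in Appendix \ref{app}.

\section{The annihilation superalgebra $E(1,6)$ and the induced modules}\label{s2}

We realize $\fg=\bigoplus_{j\geq-2}\fg_j$ inside the contact superalgebra $\CC[t]\ot\La(\xi_1,\dots,\xi_6)$, as in \cite[Section 3]{BKL}. We need only the following standard properties; see \cite[Section 4.2]{CK3} and \cite[Section 3]{B2}.

\begin{itemize}
\item[(E1)] $\fg_{-2}=\CC1$, $\fg_{-1}=\CC^6$ and $\fg_0=\CC t\oplus\so_6$, where $t$ is the grading element. As an $\so_6$-module, $\fg_1=\CC^6\oplus\Sym^2W$, where $W$ is one of the half-spin modules. No non-zero element of $\fg_1$ commutes with $\fg_{-1}$.
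\item[(E2)] $[\fg_{-2},\fg_j]=\fg_{j-2}$ for $j\geq0$, and $\fg_1$ generates $\fg_{>0}$.
\item[(E3)] The elements $1,t,t^2,\xi_i,t\xi_i,\xi_i\xi_j$ span a subalgebra $\mathfrak{osp}(6|2)$, in which $1,t,t^2$ span an $\fsl_2$.
\end{itemize}

Let $t$ act on $W$ by $-\frac12$. This identifies $\fg_0$ with $\gl(W)=\gl_4$. Fix a basis $\te_1,\dots,\te_4$ of $W$, with matrix units $e_{ab}$. Write $\La^p=\La^pW$, and let $\langle\,\cdot\,\rangle$ denote the coefficient of $\te_1\te_2\te_3\te_4$. We identify $\fg_{-1}=\La^2$ and $\fg_{-2}=\La^4$ so that the bracket is the exterior product. The elements of $\fg$ corresponding to $\te_a\te_b$ and $\te_1\te_2\te_3\te_4$ are denoted by $\eta_{ab}$ and $\Theta$.

\begin{lemma}\label{l:g1}
The space $\fg_1$ has a basis $s_{ab}$, $1\leq a,b\leq4$, such that
\[
[s_{ab},\eta]=\sum_k\langle\te_b\,\eta\,\te_k\rangle\, e_{ak},\qquad \eta\in\fg_{-1}.
\]
\end{lemma}

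\begin{proof}
By (E1), $\fg_1$ embeds in $\Hom(\La^2,\gl_4)$. For decomposable $\eta$ we have $[\eta,\eta]=0$, so the image consists of maps $s$ with
\begin{equation}\label{e:prol}
s(\eta)\eta=0\quad\text{for all decomposable }\eta.
\end{equation}
The $\fsl_4$-module $\Hom(\La^2,\gl_4)$ contains $\Sym^2W$ once and $\La^2$ twice. The copy of $\La^2$ formed by the maps $\eta\mapsto\langle\eta_0\eta\rangle\mathrm{Id}$ violates (\ref{e:prol}). So at most one submodule isomorphic to $W\ot W$ satisfies (\ref{e:prol}). The maps in the statement span such a submodule, since for $\eta=ww'$ they annihilate $w$ and $w'$.
\end{proof}

From now on $F$ is an irreducible $\fg_0$-module of any dimension. By Dixmier's form of Schur's lemma, the central elements
\[
\tau=\sum_a e_{aa},\qquad \kappa=\sum_{a,b}e_{ab}e_{ba}
\]
act on $F$ by scalars, which we denote by the same letters. We write $F(\nu)$ for the irreducible module of highest weight $\nu=(\nu_1,\dots,\nu_4)$, and $\Det^r=F(r,r,r,r)$. The parameters of \cite{BKL} are
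\[
n_0=-\tau/2,\qquad n_1=\nu_2-\nu_3,\qquad n_2=\nu_3-\nu_4,\qquad n_3=\nu_1-\nu_2 .
\]

Let $\fg_{>0}$ act on $F$ by zero, and put $U=U(\fg_{<0})$ and
\[
M=\Ind(F)=U(\fg)\ot_{U(\fg_{\geq0})}F=\bigoplus_{d\geq0}M_d,\qquad M_d=U_d\ot F,
\]
where $\eta_{ab}$ has degree $1$ and $\Theta$ has degree $2$. (These degrees have the opposite sign in \cite{BKL}.) We disregard changes of parity. Since $t$ acts on $M_d$ by $-\tau/2-d$, all submodules are graded, and $M$ has a unique irreducible quotient $L(F)$. For finite-dimensional $F$, the $L(F)$ are the finite irreducible $CK_6$-modules, with $\partial$ acting as a non-zero multiple of $\Theta$ plus a constant \cite{CK,CL}.

A vector is \emph{singular} if $\fg_{>0}$ annihilates it. A non-zero homogeneous singular vector is \emph{non-trivial} if its degree is positive. The lowest component of any submodule consists of singular vectors, and a singular vector of degree $d$ generates a submodule contained in $\bigoplus_{j\geq d}M_j$.

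For a submodule $N$, let $\bar N=\{m\in M:\Theta^km\in N\text{ for some }k\}$. We call $N$ \emph{saturated} if $N=\bar N$.

\begin{lemma}\label{l:sat}
{\rm(a)} $\bar N$ is a saturated submodule, and $\fg\bar N\subset N$.

{\rm(b)} If $2\kappa\neq\tau^2+4\tau$, then every submodule is saturated.
\end{lemma}

\begin{proof}
(a) The space $\bar N$ is a submodule because $\mathrm{ad}\,\Theta$ is locally nilpotent. Both $\Theta$ and $t^2$ act locally nilpotently on $\bar N/N$, so this quotient is a sum of finite-dimensional $\fsl_2$-modules. The set of its $t$-eigenvalues is therefore symmetric about $0$. It is also contained in $-\tau/2-\ZZ_{\geq0}$, so it is finite. Thus $\fg_j$ annihilates $\bar N/N$ for large $j$, and then for all $j$ by (E2).

(b) The Casimir element of $\mathfrak{osp}(6|2)$ acts on $F$ as the sum of the Casimir element $\kappa-\tau^2/4$ of $\so_6$ and of $-t(t-4)$. This is the scalar $\kappa-\tau^2/2-2\tau$. Since $M=UF$, it acts on all of $M$ by that scalar. By (a) it acts on $\bar N/N$ by zero.
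\end{proof}

\section{Capelli minors and the reduced action on the induced modules}\label{s3}

On $\La(W)\ot F$ we use the left multiplications $\te_a$, the odd derivations $\iota_a=\partial/\partial\te_a$, and the operators $e_{ab}$ acting on $F$ alone. The diagonal action of $\fg_0$ is $J_{ab}=e_{ab}+\te_a\iota_b$. For $u\in\CC$ put
\[
e_{ab}(u)=e_{ab}+u\delta_{ab},\qquad \om_a(u)=\sum_k\te_k\,e_{ak}(u),\qquad \om_a=\om_a(0).
\]
The operators $\om_a(u)$ anticommute with the $\te_b$, and transform under $\fg_0$ as the $\te_a$ do. The commutation relations of $\gl_4$ give
\begin{align}
\om_a(u)\om_b(u')+\om_b(u)\om_a(u')&=(u-u'+1)(\te_a\om_b+\te_b\om_a),\label{e:oo}\\
\iota_k\,\om_a(u)+\om_a(u+1)\,\iota_k&=J_{ak}+u\delta_{ak},\label{e:io}\\
\textstyle\sum_k\te_kJ_{ak}&=\om_a(-p)\quad\text{on }\La^p\ot F.\label{e:tJ}
\end{align}
By (\ref{e:oo}), the products
\[
\om_a(1)\om_b(2)\qquad\text{and}\qquad\om_a(0)\om_b(1)\om_c(2)
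\]
are skew-symmetric in their indices. Their coefficients in $U(\gl_4)$ are the quadratic and cubic \emph{Capelli minors}. These span $\mathrm{ad}$-invariant subspaces, denoted by $I_2$ and $I_3$ respectively. Clearly $I_2F=0$ implies $I_3F=0$.

\begin{lemma}\label{l:hw}
We have $I_3F(\nu)=0$ if and only if $\nu_a(\nu_b+1)(\nu_c+2)=0$ for all $a>b>c$. We have $I_2F(\nu)=0$ if and only if $(\nu_a+1)(\nu_b+2)=0$ for all $a>b$. For finite-dimensional $F(\nu)$, the first condition says that $\nu$ has one of the forms
\[
\mathbf A:\ (\nu_1,\nu_2,0,0),\qquad \mathbf B:\ (\nu_1,-1,-1,\nu_4),\qquad \mathbf C:\ (-2,-2,\nu_3,\nu_4),
\]
and the second says that $\nu=(\nu_1,-1,-1,-1)$ or $\nu=(-2,-2,-2,\nu_4)$.
\end{lemma}

\begin{proof}
Let $v$ be the highest weight vector, and let $v^*$ be the lowest weight vector of the restricted dual. The tensor product of the two modules is generated by $v^*\ot v$. Hence an $\mathrm{ad}$-invariant subspace annihilates $F(\nu)$ if and only if its elements of weight zero annihilate $v$. For $a>b>c$, the coefficient of $\te_a\te_b\te_c$ in $\om_a\om_b(1)\om_c(2)v$ is $\nu_a(\nu_b+1)(\nu_c+2)v$. The computation for $I_2$ is the same.

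Now let $\nu$ be dominant and $I_3F(\nu)=0$. If $\nu_1=-2$, the triple $(4,3,2)$ gives $\nu_2=-2$. If $\nu_1\neq-2$ and $\nu_2=-1$, the triple $(4,3,1)$ gives $\nu_3=-1$. Otherwise the triples $(3,2,1)$ and $(4,2,1)$ give $\nu_3=\nu_4=0$. The converse is clear, and $I_2$ is treated in the same way.
\end{proof}

Throughout, $x$ denotes an element of $\La^1\ot F$ and $\phi$ an element of $\La^3\ot F$. Their \emph{components} are $x_k=\iota_kx$ and $\phi_k=\langle\te_k\phi\rangle$, which lie in $F$. Note that
\begin{equation}\label{e:Jphi}
(J_{ak}\phi)_b=e_{ak}(1)\phi_b-\delta_{kb}\phi_a .
\end{equation}
Define an operator $y$ on $\La^1\ot F$ and an operator $z$ on $\La^3\ot F$ by
\[
y(\te_a\ot v)=\om_a(2)v,\qquad (z\phi)_a=\langle\om_a\phi\rangle=\sum_ke_{ak}\phi_k .
\]
Thus $y=0$ only for $F=\Det^{-2}$, and $z=0$ only for the trivial module.

\begin{lemma}\label{l:yz}
{\rm(a)} The components of the elements of a non-zero $\fg_0$-submodule of $\La^1\ot F$ or $\La^3\ot F$ span $F$.

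{\rm(b)} The operators $y$ and $z$ commute with $\fg_0$ and preserve all $\fg_0$-submodules.

{\rm(c)} Let $F=F(\nu)$ be finite-dimensional and put $l_i=\nu_i+3-i$. Then $y$ acts on the summand $F(\nu+\ep_i)$ by $l_i$, and $z$ acts on the summand $F(\nu-\ep_i)\ot\Det$ by $l_i+1$.
\end{lemma}

\begin{proof}
The span in (a) is stable under $e_{ab}=J_{ab}-\te_a\iota_b$. Put $\Omega=\sum\te_k\iota_ae_{ak}$. Then $y=\Omega+2$ and $z=\tau-\Omega$. On each $\La^p\ot F$, the operator $2\Omega$ is the Casimir operator $\sum J_{ab}J_{ba}$ minus the Casimir values of the two factors. This proves (b). It also proves (c), since $\kappa=\sum\nu_i(\nu_i+5-2i)$ on $F(\nu)$.
\end{proof}

The quotient $Cl=U/(\Theta-1)$ is the Clifford algebra of $\CC^6$, a simple algebra of dimension $64$. It acts on the right on the spin module $S=\La^1\oplus\La^3$ by
\begin{equation}\label{e:spin}
x\cdot\eta_{ab}=x\,\te_a\te_b,\qquad \phi\cdot\eta_{ab}=\te_b\phi_a-\te_a\phi_b .
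\end{equation}
This identifies $Cl$ with the space of all operators on $S$. The map $U_d\to Cl$ is injective, and for $d\geq5$ its image is the whole component of the parity of $d$.

The element $\zeta_{11}=\eta_{12}\eta_{13}\eta_{14}$ is a highest weight vector of weight $(3,1,1,1)$. Let $\zeta_{ab}=\zeta_{ba}\in U_3$ be the images of the monomials $\te_a\te_b$ under the resulting $\fsl_4$-map $\Sym^2W\to U_3$. From (\ref{e:spin}) we get $\La^1\cdot\zeta_{11}=0$ and $\phi\cdot\zeta_{11}=-\te_1\phi_1$. Hence
\begin{equation}\label{e:zeta}
x\cdot\zeta_{ab}=0,\qquad \phi\cdot\zeta_{ab}=-\tfrac12(\te_a\phi_b+\te_b\phi_a).
\end{equation}

For $\sigma\in S$ and $m=u\ot v\in M$, put $\sigma\cdot m=(\sigma\cdot u)\ot v\in S\ot F$. A \emph{pair} $X=(X^1,X^3)$ consists of $\fg_0$-submodules $X^p\subset\La^p\ot F$, and we identify it with $X^1\oplus X^3$. Let $M(X)$ be the graded subspace of $M$ with components
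\[
M(X)_d=\{m\in M_d:\ S\cdot m\subset X\}.
\]
The following theorem replaces the action of $\fg$ on $M$ by the action of sixteen operators on $S\ot F$.

\begin{theorem}\label{th:red}
Define odd operators $G_{ab}$ on $S\ot F$ by
\[
G_{ab}\,x=\te_b\,\om_a(1)\,x,\qquad G_{ab}\,\phi=\om_a(2)\phi_b-\te_b\,(z\phi)_a .
\]
Then $X\mapsto M(X)$ is an inclusion-preserving bijection from the pairs stable under all $G_{ab}$ onto the saturated submodules of $M$.
\end{theorem}

\begin{proof}
Setting $\Theta=1$ identifies saturated graded $U$-submodules of $M$ with $\ZZ/2\ZZ$-graded $Cl$-submodules of $Cl\ot F=\Hom(S,S\ot F)$. The latter are the spaces $\Hom(S,X)$, where $X$ is a graded subspace of $S\ot F$. These identifications commute with $\fsl_4$, and the centre of $\fg_0$ acts by scalars on $M_d$ and on $\La^p\ot F$. So the spaces $M(X)$, for pairs $X$, are exactly the saturated $\fg_{\leq0}$-submodules. By (E2), it remains to decide when $M(X)$ is stable under the $s_{ab}$. By saturation, we may replace $s_{ab}$ by
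\[
\tilde s_{ab}=\Theta^2s_{ab}-\Theta\sum_k\eta_{bk}e_{ak}+\Theta\eta_{ab}+2\zeta_{ab}\ \in U(\fg).
\]

We claim that $\tilde s_{ab}$ anticommutes with every $\eta\in\fg_{-1}$. By Lemma \ref{l:g1},
\[
[\eta,\tilde s_{ab}]=[\eta,\Theta\eta_{ab}+2\zeta_{ab}]-\Theta\sum_k\eta_{bk}[e_{ak},\eta].
\]
This expression is $\fsl_4$-equivariant in $\te_a\ot\te_b\ot\eta$. So it suffices to test the highest vectors $\tilde s_{11}$ and $\tilde s_{12}-\tilde s_{21}$ against the lowest vector $\eta_{34}$. For $\tilde s_{11}$ we get
\[
2\Theta\eta_{13}\eta_{14}-\Theta(\eta_{13}\eta_{14}+\eta_{14}\eta_{31})=0.
\]
For $\tilde s_{12}-\tilde s_{21}$ we get
\[
2\Theta^2-\Theta\big([\eta_{23},\eta_{14}]-[\eta_{13},\eta_{24}]\big)=0.
\]
This proves the claim.

Since $s_{ab}F=0$, the claim shows that $\sigma\cdot\tilde s_{ab}m=(-1)^{d+1}G'_{ab}(\sigma\cdot m)$ for $m\in M_d$, where
\[
G'_{ab}(\sigma\ot v)=\sum_k\sigma\cdot\eta_{bk}\ot e_{ak}v-\sigma\cdot(\eta_{ab}+2\zeta_{ab})\ot v .
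\]
Formulas (\ref{e:spin}) and (\ref{e:zeta}) give $G'_{ab}=G_{ab}$. As $S\cdot M(X)$ spans $X$, the theorem follows.
\end{proof}

We shall also need the action on $S$ of the components of $U$ of low degree. We have $U_d\simeq\bigoplus_{j\geq0}\La^{d-2j}\CC^6$, where $\La^2\CC^6\simeq\La^4\CC^6\simeq\fsl_4$ and $\La^3\CC^6\simeq\Sym^2W\oplus\Sym^2W^*$. The subspace $\La^2\CC^6$ acts on $S=W\oplus W^*$ as $\fsl_4$ does. Comparing $\fsl_4$-modules, we obtain the following facts.

\begin{itemize}
\item[(U1)] A non-zero element of $U_1$ does not annihilate $\La^1$.
\item[(U2)] $U_2$ has a basis $\pi_{kl}$ such that, for $m=\sum\pi_{kl}\ot P_{kl}$ and $\phi\in\La^3$,
\[
(\phi\cdot m)_k=\sum_lP_{kl}\phi_l,\qquad \te_k\cdot m=\tfrac12\te_k\tr P-\sum_l\te_lP_{kl}.
\]
\item[(U3)] The annihilator of $\La^1$ in $U_3$ is spanned by the $\zeta_{kl}$.
\item[(U4)] $U_4$ consists of the even operators whose traces on $\La^1$ and $\La^3$ are equal.
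\end{itemize}

\section{Submodules and singular vectors}\label{s4}

Let $Q\subset\La^2\ot F$ be the span of the vectors $\om_a(1)\om_b(2)v$, $v\in F$. Define two pairs
\[
X_{\min}=(\im y,\ \La^1Q),\qquad
X_{\max}=\big(\{x:\om_a\om_b(1)x=0\ \text{for all }a,b\},\ \ker z\big).
\]
Let $\al,\be$ be the roots of the polynomial
\[
q(u)=u^2-(\tau+3)u+\tfrac12(\tau^2+5\tau+4-\kappa).
\]
Then $(\al-\be)^2-1=2\kappa-\tau^2-4\tau$. We can now state the two general results.

\begin{theorem}\label{th:sub}
Let $F$ be any irreducible $\fg_0$-module. Then $M=\Ind(F)$ is degenerate if and only if $I_3F=0$ and $F\not\simeq\Det^{-2}$. In that case the following hold.
\begin{itemize}
\item[\rm(a)] The non-zero saturated submodules are $M$ and the $M(X)$, where $X$ runs over the pairs such that
\begin{equation}\label{e:star}
\im y\subset X^1,\qquad \te_b\,\om_a(1)X^1\subset X^3\subset\ker z\quad\text{for all }a,b.
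\end{equation}
The non-zero submodules are the subspaces lying between $\fg N$ and $N$ for some non-zero saturated submodule $N$.
\item[\rm(b)] The submodule $Z=\fg M(X_{\min})$ is irreducible and lies in every non-zero submodule. If $F$ is non-trivial, then $L(F)=M/M(X_{\max})$.
\item[\rm(c)] If $\al,\be\notin\{0,-1\}$, then $X_{\min}=X_{\max}$. If moreover $\al-\be\neq\pm1$, then $Z$ is the only submodule other than $0$ and $M$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:sing}
Let $F$ be any irreducible $\fg_0$-module such that $\Ind(F)$ is degenerate. The complete list of non-trivial singular vectors is as follows.
\begin{itemize}
\item[\rm(a)] If $I_2F\neq0$, they are the non-zero $\psi\in M_1=\La^2\ot F$ with $\om_a\psi=0$ for all $a$. Every non-zero element of $Q$ is such a vector.
\item[\rm(b)] If $I_2F=0$, $\tau\neq-6$ and $F\not\simeq F(-2,-2,-2,-3)$, they are the non-zero vectors of degree $3$ of the form
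\begin{equation}\label{e:deg3}
\sum_{k,l}\zeta_{kl}\ot B_{kl},\qquad B_{kl}=B_{lk},\qquad \om_a(1)\sum_k\te_kB_{kl}=0\ \text{ for all }a,l.
\end{equation}
\item[\rm(c)] If $I_2F=0$ and $\tau=-6$, they are the non-zero vectors {\rm(\ref{e:deg3})} together with the vectors of degree $2$
\begin{equation}\label{e:deg2}
\sum_{k,l}\pi_{kl}\ot e_{kl}(1)v,\qquad 0\neq v\in F.
\end{equation}
\item[\rm(d)] If $F=F(-2,-2,-2,-3)$, they are the non-zero elements of $M(X_{\min})_5$, which is isomorphic to $W$.
\end{itemize}
In the four cases $Z$ has a non-zero component in degree $1,3,3,5$ respectively. In particular, all the listed degrees occur.
\end{theorem}

\begin{remark}
By Lemma \ref{l:hw}, case (c) does not occur for finite-dimensional $F$. It does occur for $F=F(-3,-1,-1,-1)$. For the highest weight vector $v$ of that module, (\ref{e:deg2}) reads
\begin{multline*}
(\Theta-\eta_{12}\eta_{34}-\eta_{13}\eta_{42}-\eta_{14}\eta_{23})\ot v\\
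+\eta_{13}\eta_{14}\ot e_{21}v+\eta_{14}\eta_{12}\ot e_{31}v+\eta_{12}\eta_{13}\ot e_{41}v .
\end{multline*}
\end{remark}

We turn to the proofs. The main step is the following lemma.

\begin{lemma}\label{l:key}
Let $X$ be a pair stable under the $G_{ab}$, different from $0$ and from $S\ot F$. Then $\im y\subset X^1$ and $X^3\subset\ker z$.
\end{lemma}

\begin{proof}
There are three cases.

\smallskip
\noindent$\bullet$ Case $X^3=0$. For $x\in X^1$ we have $\te_b\om_a(1)x=0$ for all $b$, hence $\om_a(1)x=0$. By (\ref{e:io}),
\begin{equation}\label{e:R}
\om_a(2)x_k=(J_{ak}+\delta_{ak})x\in X^1.
\end{equation}
The components $x_k$ span $F$, so $\im y\subset X^1$.

\smallskip
\noindent$\bullet$ Case $X^1=\La^1\ot F$. Then $X^3$ contains $\om_a(1)(\La^2\ot F)$. For $\phi\in X^3$, formula (\ref{e:io}) gives
\[
\iota_k\om_a\phi=J_{ak}\phi-\om_a(1)\iota_k\phi\in X^3 .
\]
This says that $\La^3\ot(z\phi)_a\subset X^3$. If $zX^3\neq0$, Lemma \ref{l:yz}(a) would give $X=S\ot F$. Hence $zX^3=0$.

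\smallskip
\noindent$\bullet$ Case $X^3\neq0$ and $Y=(\La^1\ot F)/X^1\neq0$. By Lemma \ref{l:yz}(b), $y$ acts on $Y$ and $z$ acts on $X^3$. Define $T_{ab}:X^3\to Y$ by $T_{ab}\phi=\te_a\phi_b\bmod X^1$. By Lemma \ref{l:yz}(a),
\begin{equation}\label{e:span}
\sum_{a,b}T_{ab}X'=Y\quad\text{for every non-zero $\fg_0$-submodule }X'\subset X^3 .
\end{equation}
The condition $G_{ab}X^3\subset X^1$ reads
\begin{equation}\label{e:T}
yT_{ab}=T_{ba}z .
\end{equation}
Formula (\ref{e:Jphi}) gives
\[
\sum_kT_{kb}J_{ak}=(y-1)T_{ab}-T_{ba},\qquad \sum_kT_{bk}J_{ak}=T_{ba}(z-3).
\]
Multiply the first identity by $y$. By (\ref{e:T}) and the second identity, its left side becomes $T_{ba}(z-3)z=y^2T_{ba}-3yT_{ab}$. Therefore
\[
y(y+2)T_{ab}=y(y+1)T_{ba}.
\]
Symmetrizing in $a,b$ gives $yT_{ba}=-yT_{ab}$, and then $y(2y+3)T_{ab}=0$. Since $yT_{ab}z=y^2T_{ba}=-y^2T_{ab}$, we also have $yT_{ab}(2z-3)=0$.

If $(2z-3)X^3\neq0$, then (\ref{e:span}) gives $yY=0$. Then $T_{ba}z=0$ by (\ref{e:T}), and $zX^3=0$ by (\ref{e:span}). These are the two assertions of the lemma.

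It remains to exclude the possibility that $z=\frac32$ on $X^3$, that is, $\om_a(-\frac32)X^3=0$ for all $a$. In this situation $y$ is surjective on $Y$ by (\ref{e:T}) and (\ref{e:span}), so $y=-\frac32$ on $Y$. Hence $\om_c(\frac72)F\subset X^1$. Applying the operators $G_{bk}$, we find that
\[
\om_a(-\tfrac32)\,\om_b(1)\,\om_c(\tfrac72)F=0\quad\text{for all }a,b,c.
\]
Take two adjacent indices equal and use (\ref{e:oo}). This gives
\[
\te_b\om_b\,\om_c(\tfrac72)F=0,\qquad \om_c(-\tfrac32)\,\te_b\om_bF=0 .
\]
Formula (\ref{e:oo}) also gives $\om_c(u)\te_b\om_b=\te_b\om_b\,\om_c(u+1)$. So the second relation is $\te_b\om_b\,\om_c(-\frac12)F=0$. Subtracting it from the first, we get $\te_b\om_b\te_cF=0$ for all $c$. Thus $e_{bk}F=0$ for $b\neq k$, and $F=\Det^r$ for some $r$. But then $y=r+2$ and $z=r$, which contradicts $y=-\frac32$, $z=\frac32$.
\end{proof}

\begin{lemma}\label{l:trace}
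We have $q(y)X^1_{\max}=0$ and $q(-1)X^3_{\max}\subset X^3_{\min}$.
\end{lemma}

This is proved in Appendix \ref{app}.

\begin{proof}[Proof of Theorem \ref{th:sub}]
By Lemma \ref{l:key}, a stable pair other than $0$ and $S\ot F$ satisfies (\ref{e:star}). Conversely, a pair satisfying (\ref{e:star}) is stable, since $G_{ab}\phi=\om_a(2)\phi_b\in\im y$ for $\phi\in\ker z$.

For $\psi\in\La^2\ot F$, we have $\La^1\psi\subset\ker z$ if and only if $\om_a\psi=0$ for all $a$. So any solution of (\ref{e:star}) lies between $X_{\min}$ and $X_{\max}$, and forces $\om_aQ=0$, that is, $I_3F=0$. If $I_3F=0$, then $X_{\min}$ and $X_{\max}$ are themselves solutions.

Suppose that $I_3F\neq0$ or $F=\Det^{-2}$. Then (\ref{e:star}) has no non-zero solution. Indeed, for $\Det^{-2}$ we have $\ker z=0$, while $\La^1$ is irreducible and is not annihilated by $\om_a(1)=-\te_a$. By Theorem \ref{th:red} and Lemma \ref{l:sat}, every non-zero submodule contains $\fg M$. Since $F$ is non-trivial, $\fg M=M$. Thus $M$ is irreducible.

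Now suppose that $I_3F=0$ and $F\not\simeq\Det^{-2}$. Then $y\neq0$, so $X_{\min}\neq0$. If $F$ is non-trivial, then $z\neq0$, so $M(X_{\max})$ is a proper non-zero submodule. If $F$ is trivial, then $\fg M=\bigoplus_{d>0}M_d$ is one. Thus $M$ is degenerate.

Part (a) follows from Theorem \ref{th:red} and Lemma \ref{l:sat}(a). Part (b) follows from (a), because $Z\supset\Theta M(X_{\min})\neq0$ and $\fg M=M$ for non-trivial $F$.

For (c), we have $q(0)\neq0$ and $q(-1)\neq0$. Lemma \ref{l:trace} then gives $X^1_{\max}\subset\im y$ and $X^3_{\max}\subset X^3_{\min}$. If $\al-\be\neq\pm1$, every submodule is saturated by Lemma \ref{l:sat}(b).
\end{proof}

To prove Theorem \ref{th:sing} we use the following consequence of Theorem \ref{th:sub}(b).

\smallskip
\noindent$(*)$ \emph{If $\fg_0M(X_{\min})_d\neq0$, then $Z_d\neq0$, and so there is no singular vector of degree greater than $d$.}

\smallskip
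\noindent We also note that if $E$ is a finite-dimensional irreducible $\fg_0$-module and $E\ot F$ has a non-zero invariant, then $F\simeq E^*$.

\begin{lemma}\label{l:a}
Part {\rm(a)} of Theorem \ref{th:sing} holds.
\end{lemma}

\begin{proof}
For $\psi\in M_1$, Lemma \ref{l:g1} gives $s_{ab}\psi=\langle\te_b\om_a\psi\rangle$. So $\psi$ is singular if and only if $\om_a\psi=0$ for all $a$. Since $I_3F=0$, this holds for $\psi\in Q$, and $Q\neq0$ since $I_2F\neq0$.

By (\ref{e:spin}), $S\cdot\psi$ is spanned by the vectors $\te_k\psi$ and $\iota_k\psi$. For $x\in\im y$, formula (\ref{e:io}) gives
\[
\iota_k\om_a(1)x=(J_{ak}+\delta_{ak})x-\om_a(2)x_k\in\im y .
\]
Therefore $Q\subset M(X_{\min})_1$. If $\fg_0Q=0$, then $F\simeq F(0,0,-1,-1)$, which is not annihilated by $I_3$. So $(*)$ applies with $d=1$.
\end{proof}

For the remaining cases put $R=\{x:\om_a(1)x=0\text{ for all }a\}$.

\begin{lemma}\label{l:I2}
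Suppose that $I_2F=0$.
\begin{itemize}
\item[\rm(a)] There is no non-trivial singular vector of degree $1$. Moreover, $X_{\min}=(\im y,0)$ and $X_{\max}=(R,\ker z)$.
\item[\rm(b)] If $\tau\neq-5$, then $R=\im y$.
\item[\rm(c)] If $\tau\neq-6$, then $\ker z=0$. If $\tau=-6$, then $\ker z=\im(z+1)$ is an irreducible $\fg_0$-module.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\psi\in\La^2\ot F$ satisfy $\om_a\psi=0$ for all $a$. Then $0=\om_a(1)\om_b(2)\psi=2\te_a\te_b\psi$ for all $a,b$, so $\psi=0$. Taking $\psi=\om_b(1)x$ shows that $X^1_{\max}=R$. Also $Q=0$.

(b) We have $\im y\subset R$. For $x\in R$, put $k=a$ in the identity in (\ref{e:R}) and sum over $a$. This gives $yx=(\tau+5)x$.

(c) The hypothesis says that $e_{ak}(1)e_{bl}(2)=e_{al}(1)e_{bk}(2)$ on $F$. Put $b=k$ and sum over $k$. We get $(z+1)(z+2)=(\tau+8)(z+1)$, that is,
\[
(z+1)(z-\tau-6)=0 .
\]
This settles the case $\tau\neq-6$. For $\tau=-6$ it gives $\ker z=\im(z+1)$. This space is non-zero, since $z=-1$ would imply $\tau=-4$.

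In $U(\gl_4)$ one has
\[
e_{ak}(2)e_{bl}(1)-e_{bk}(2)e_{al}(1)=e_{ak}(1)e_{bl}(2)-e_{al}(1)e_{bk}(2),
\]
so the left side vanishes on $F$. For $\phi\in\ker z$ we have $\phi_b=\sum_le_{bl}(1)\phi_l$, and therefore $e_{ak}(2)\phi_b=e_{bk}(2)\phi_a$. Now (\ref{e:Jphi}) becomes
\[
\big((J_{ak}+\delta_{ak})\phi\big)_b=e_{bk}(1)\phi_a .
\]
By Lemma \ref{l:yz}(a), a non-zero submodule of $\ker z$ contains every vector with components $(e_{bk}(1)v)_b$, $v\in F$. These vectors span $\im(z+1)$.
\end{proof}

\begin{lemma}\label{l:bcd}
Parts {\rm(b)}, {\rm(c)} and {\rm(d)} of Theorem \ref{th:sing} hold.
\end{lemma}

\begin{proof}
Consider a pair $(X^1,0)$. By (U1) and (U2), $M(X^1,0)$ vanishes in degrees at most $2$. By (U3) and (\ref{e:zeta}), its component of degree $3$ consists of the vectors $\sum\zeta_{kl}\ot B_{kl}$ with $B$ symmetric and all columns $B_l=\sum_k\te_kB_{kl}$ in $X^1$. In particular, the vectors (\ref{e:deg3}) form $M(R,0)_3$.

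For $x\in\im y$ and an index $a$, take
\begin{equation}\label{e:B}
B_l=(J_{al}+2\delta_{al})x\in\im y .
\end{equation}
By (\ref{e:tJ}) we have $\sum_l\te_lB_l=\om_a(1)x=0$, so $B$ is symmetric. We obtain a vector $m_a(x)\in M(X_{\min})_3$. If all these vectors vanish, then $\im y$ is a non-zero sum of copies of $\Det^{-2}$, and so $F\simeq F(-2,-2,-2,-3)$.

Hence $M(X_{\min})_3\neq0$ in cases (b) and (c). If $\fg_0$ annihilated this space, $F$ would be $F(3,1,1,1)^*=F(-1,-1,-1,-3)$, which is not annihilated by $I_2$. So $(*)$ applies with $d=3$ in these two cases.

\smallskip
\noindent$\bullet$ Case (b). By Lemma \ref{l:I2}, the maximal submodule is $M(R,0)$. It contains all non-trivial singular vectors, and its lowest component has degree $3$. The assertion follows.

\smallskip
\noindent$\bullet$ Case (c). By Lemma \ref{l:I2}, the only solutions of (\ref{e:star}) are $X_{\min}=(R,0)$ and $X_{\max}=(R,\ker z)$. The submodule $M(X_{\max})$ vanishes in degrees $0$ and $1$, so the singular vectors of degree $2$ form $M(X_{\max})_2$. By (U2), a vector $m=\sum\pi_{kl}\ot P_{kl}$ lies in this space if and only if
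\[
\sum_ke_{ak}P_{kl}=0\quad\text{for all }a,l,\qquad \te_k\cdot m\in R\quad\text{for all }k.
\]
For $P_{kl}=e_{kl}(1)v$, the first condition holds because $z(z+1)=0$. The second holds because $\tr P=-2v$, so that $\te_k\cdot m=-\om_k(2)v$.

Subtracting such a solution from an arbitrary one, we may assume that $\tr P=0$. The second condition then reads $e_{aj}(1)P_{kl}=e_{al}(1)P_{kj}$. Put $j=k$, sum over $k$, and use the first condition. This gives $P_{al}=0$. Thus (\ref{e:deg2}) lists all singular vectors of degree $2$.

Let $N$ be generated by a singular vector of degree $3$. Since $N_2=0$ and $t$ acts on $M_2$ by $1$, Lemma \ref{l:sat}(a) shows that $\bar N\neq M(X_{\max})$. Hence $\bar N=M(R,0)$, and the vector has the form (\ref{e:deg3}). Conversely, these vectors form the lowest component of $M(R,0)$, so they are singular.

\smallskip
\noindent$\bullet$ Case (d). Here $\tau=-9$. By Lemmas \ref{l:I2} and \ref{l:yz}(c), $X_{\min}=X_{\max}=(\CC x,0)$, where $x=\sum\te_k\ot v_k$ for a basis $v_1,\dots,v_4$ of $F$. A vector of degree $3$ in $M(X_{\max})$ has $B_{kl}=c_lv_k$ for some scalars $c_l$, and symmetry forces $c_l=0$. A vector of degree $4$ annihilates $\La^3$ and sends $\te_l$ to $c_lx$. By (U4) we have $\sum c_lv_l=0$, so it is zero as well. Finally, $M(X_{\max})_5=\Hom(\La^3,\CC x)\simeq W$, and $(*)$ applies with $d=5$.
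\end{proof}

Lemmas \ref{l:a} and \ref{l:bcd} together prove Theorem \ref{th:sing}.

\section{Complexes and characters of finite modules}\label{s5}

In this section $F=F(\nu)$ is finite-dimensional. The numbers $l_i=\nu_i+3-i$ are distinct, and satisfy $\sum l_i=\tau+2$ and $\sum l_i^2=\kappa+\tau+6$. By Lemma \ref{l:hw}, $I_3F=0$ exactly when two of them are $0$ and $-1$. The other two are then the roots $\al,\be$ of $q$.

Call $(\al,\be)$ \emph{regular} if $\al>\be$ are integers, both different from $0$ and $-1$. The modules annihilated by $I_3$ are the following, indexed by regular $(\al,\be)$:
\[
F_{\al,\be}=\begin{cases}
F(\al-2,\be-1,0,0),&\be\geq1\quad(\text{quadrant }\mathbf A),\\
F(\al-2,-1,-1,\be+1),&\al\geq1,\ \be\leq-2\quad(\text{quadrant }\mathbf B),\\
F(-2,-2,\al,\be+1),&\al\leq-2\quad(\text{quadrant }\mathbf C).
\end{cases}
\]
The module $F_{2,1}$ is trivial and $F_{-2,-3}=\Det^{-2}$. Thus Theorem \ref{th:sub} recovers the list of degenerate modules in \cite{BKL}. Write $M_{\al,\be}=\Ind(F_{\al,\be})$ and $L_{\al,\be}=L(F_{\al,\be})$.

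For regular $(\al,\be)\neq(-2,-3)$, let $d$ be the least positive integer such that $(\al+d,\be+d)$ is regular. Then $d=1$ unless $-2\in\{\al,\be\}$, which is the case $I_2F=0$. In that case $d=3$, except that $d=5$ for $(-2,-4)$. So $d$ is the degree of the singular vectors given by Theorem \ref{th:sing}.

\begin{theorem}\label{th:complex}
{\rm(a)} For regular $(\al,\be)\neq(-2,-3)$, the non-trivial singular vectors of $M_{\al,\be}$ span a copy of $F_{\al+d,\be+d}$. The resulting morphism
\[
\nabla:M_{\al+d,\be+d}\to M_{\al,\be}
\]
has image $Z\simeq L_{\al+d,\be+d}$.

{\rm(b)} The module $M_{-2,-3}$ is irreducible. The module $M_{-3,-4}$ has exactly two proper non-zero submodules, and its composition factors from the top are $L_{-3,-4}$, $\CC$, $L_{-2,-3}$. In every other $M_{\al,\be}$, the only proper non-zero submodule is $Z$.

{\rm(c)} The morphisms $\nabla$ form complexes, which are exact everywhere except at $M_{2,1}$ and $M_{-3,-4}$. At these two places the homology is the trivial module $\CC$. In particular, the homology vanishes at every point of the quadrant $\mathbf B$.
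\end{theorem}

Explicitly, for $n=\al-\be\geq3$ we have an exact sequence through all three quadrants,
\[
\cdots\to M_{n+1,1}\xrightarrow{3}M_{n-2,-2}\to\cdots\to M_{1,1-n}\xrightarrow{3}M_{-2,-n-2}\to\cdots,
\]
where the labels mark the morphisms of degree greater than $1$. For $n=2$ and $n=1$ the complexes are
\[
\cdots\to M_{4,2}\to M_{3,1}\xrightarrow{5}M_{-2,-4}\to M_{-3,-5}\to\cdots,
\]
\[
\cdots\to M_{3,2}\to M_{2,1}\to0,\qquad 0\to M_{-2,-3}\to M_{-3,-4}\to\cdots .
\]
The weights in (a) are those found in \cite{BKL}, and (c) is due to \cite{B2} in the quadrants $\mathbf A$ and $\mathbf C$.

For the next statement, let $p_i=e^{\ep_i}$, and let $\Alt$ denote alternation over the permutations of $p_1,\dots,p_4$.

\begin{theorem}\label{th:char}
For every regular $(\al,\be)\neq(-2,-3)$,
\[
\ch L_{\al,\be}=\frac{\prod_{i<j}(1+p_ip_j)}{1-p_1p_2p_3p_4}\cdot
\frac{\Alt\big(p_1^{\al}p_2^{\be}p_4^{-1}(1+p_1p_2)^{-1}\big)}{\Alt\big(p_1^2p_2p_4^{-1}\big)} .
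\]
For every regular $(\al,\be)$, the rank of $L_{\al,\be}$ over $\CC[\partial]$ is
\[
r(\al,\be)=\tfrac43(\al-\be)\big(2\al^2\be^2-(\al+\be)^2+1\big).
\]
For all other finite-dimensional irreducible $F$ we have $L(F)=\Ind(F)$, of rank $64\dim F$.
\end{theorem}

For example, $r(3,1)=8$ and $r(1,-2)=32$. These are the ranks of the $8\times8$ matrix realization of $CK_6$ (see \cite{MZ}) and of $CK_6$ itself.

\begin{proof}[Proof of Theorem \ref{th:complex}]
(a) By Theorem \ref{th:sing}, the non-trivial singular vectors lie in degree $d$, and $Z_d\neq0$. An irreducible $\fg_0$-submodule $F'$ of singular vectors of degree $d$ generates a submodule that contains $Z$ and has $F'$ as its component of degree $d$. Hence $F'=Z_d$. So the singular vectors of degree $d$ form the irreducible module $Z_d$, and they generate $Z$. It remains to exhibit a highest weight vector among them. Let $v$ be the highest weight vector of $F$.

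\smallskip
\noindent$\bullet$ Case $d=1$. Consider $\om_a(1)\om_b(2)v$, with $(a,b)$ equal to $(2,1)$, $(4,1)$, $(4,3)$ in the quadrants $\mathbf A$, $\mathbf B$, $\mathbf C$ respectively. Its coefficient of $\te_a\te_b$ is $(\nu_a+1)(\nu_b+2)v\neq0$. It is annihilated by $J_{12},J_{23},J_{34}$. This is clear in $\mathbf A$. In $\mathbf B$ it follows from $\om_3(1)\om_1(2)v=0$, and in $\mathbf C$ from $\om_2(2)v=0$. Its weight is the highest weight of $F_{\al+1,\be+1}$.

\smallskip
\noindent$\bullet$ Case $d=3$, $\nu=(\nu_1,-1,-1,-1)$. Here $\te_1\ot v\in\im y$, so $\zeta_{11}\ot v$ is singular. It is a highest weight vector of weight $(\nu_1+3,0,0,0)$.

\smallskip
\noindent$\bullet$ Case $d=3$, $\nu=(-2,-2,-2,\nu_4)$ with $\nu_4\leq-4$. The vector $x=\om_4(2)v$ is a highest weight vector of weight $\nu+\ep_4$. By (\ref{e:B}), $m_a(x)=0$ for $a\leq3$, while $m_4(x)\neq0$. So $m_4(x)$ is a highest weight vector, of weight $(-1,-1,-1,\nu_4+3)$.

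\smallskip
\noindent$\bullet$ Case $d=5$. The singular vectors span $W=F_{3,1}$.

\smallskip
(b) For $\al-\be>1$ this is Theorem \ref{th:sub}(c). The module $M_{-2,-3}$ is irreducible by Theorem \ref{th:sub}. For $M_{2,1}$ we have $X_{\min}=S\ot F$, so the only proper non-zero submodule is $Z=\bigoplus_{j>0}M_j$.

In the remaining cases $\al=\be+1$, with $\be\geq2$ or $\be\leq-4$. By Theorem \ref{th:sub}, the proper non-zero submodules are the subspaces between $Z$ and $N=M(X_{\max})$, and $N/Z$ is a trivial module. It can be non-zero only in the degree $j=1-\be$, where $t$ acts by zero, and only if $U_j\ot F$ has an invariant.

This excludes $\be\geq2$. For $\be\leq-4$, the $\fsl_4$-module $F$ has highest weight $(k,k,0,0)$ with $k=-3-\be$. The constituents of $Cl$ are $\CC$, $\La^2$, $\fsl_4$, $\Sym^2W$ and $\Sym^2W^*$. So we must have $k=1$, $\be=-4$ and $j=5$.

In that case $Z\simeq M_{-2,-3}$, and $Z$ starts in degree $1$. Hence $\dim Z_5=\dim U_4=31$. As $N$ is saturated,
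\[
\dim N_5=\dim N_7=\dim Z_7=\dim U_6=32 .
\]
Thus $N/Z\simeq\CC$.

(c) Every $M_{\al,\be}$ other than $M_{2,1}$ is the source of exactly one morphism $\nabla$. Its image is irreducible, so its kernel is the maximal submodule. The incoming morphism has image $Z$, except for $M_{-2,-3}$, where there is none. Now apply (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:char}]
The first factor in the character formula is $\ch U$. For integers $\al>\be$ put
\[
\chi_{\al,\be}=\Alt(p_1^\al p_2^\be p_4^{-1})/\Alt(p_1^2p_2p_4^{-1}).
\]
In each quadrant, $(l_1,\dots,l_4)$ is an even permutation of $(\al,\be,0,-1)$. By Weyl's formula, $\chi_{\al,\be}=\ch F_{\al,\be}$ for regular $(\al,\be)$, and $\chi_{\al,\be}=0$ otherwise. The asserted character is therefore
\[
\Phi_{\al,\be}=\ch U\cdot\sum_{j\geq0}(-1)^j\chi_{\al+j,\be+j}.
\]
Since $d$ is odd, we have $\Phi_{\al,\be}+\Phi_{\al+d,\be+d}=\ch M_{\al,\be}$. By Theorem \ref{th:complex}(b), the irreducible characters satisfy the same recursion for $(\al,\be)\neq(-2,-3),(-3,-4)$. Each step raises the lowest degree, so iteration proves the formula when $\al-\be>1$ or $\be\geq1$.

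In particular $\Phi_{2,1}=1$. It follows that $\Phi_{-2,-3}=\ch M_{-2,-3}+1$, and hence
\[
\Phi_{-3,-4}=\ch M_{-3,-4}-\ch M_{-2,-3}-1=\ch L_{-3,-4}.
\]
The recursion gives the remaining cases.

We turn to the ranks. Weyl's dimension formula shows that $\chi_{\al,\be}$ has dimension $\frac1{12}(\al-\be)\al(\al+1)\be(\be+1)$. Direct expansion gives
\[
r(\al,\be)+r(\al+1,\be+1)=\tfrac{64}{12}(\al-\be)\al(\al+1)\be(\be+1).
\]
Since $d$ is odd, we get $r(\al,\be)+r(\al+d,\be+d)=64\dim F_{\al,\be}$. The ranks satisfy the same recursion by Theorem \ref{th:complex}(b). So it suffices to check one module in each complex.

The values $r(2,1)=0$ and $r(-2,-3)=64$ are correct. For $\al\geq3$ we have $F_{\al,1}=\Sym^{\al-2}W$, and $X_{\min}=X_{\max}=(\im y,\ker z)$. By Lemma \ref{l:yz}(c), $y$ is invertible and $\im z\simeq\Sym^{\al-3}W\ot\Det$. For any pair $X$, the rank of $M(X)$ is $\dim\Hom(S,X)=8\dim X$. Hence $L_{\al,1}$ has rank $8\binom{\al}{3}=r(\al,1)$.

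The last assertion follows from Theorem \ref{th:sub}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{l:trace}}\label{app}

Recall that $\Omega=y-2$ acts by $(\Omega x)_j=\sum_be_{bj}x_b$. Let $x\in X^1_{\max}$. The alternation of $e_{bk}\,e_{al}(1)\,x_j$ over the indices $k,l,j$ vanishes. Put $k=b$ and $l=a$, and sum over $a,b$. The six terms, with their signs, are the $j$-th components of the following vectors:
\[
\begin{array}{ll}
+\,e_{bb}e_{aa}(1)x_j:\ \ \tau(\tau+4)x,\quad & -\,e_{ba}e_{ab}(1)x_j:\ \ -(\kappa+\tau)x,\\[2pt]
-\,e_{bj}e_{aa}(1)x_b:\ \ -(\tau+4)\Omega x,\quad & -\,e_{bb}e_{aj}(1)x_a:\ \ -\tau(\Omega+1)x,\\[2pt]
+\,e_{bj}e_{ab}(1)x_a:\ \ \Omega(\Omega+1)x,\quad & +\,e_{ba}e_{aj}(1)x_b:\ \ (\Omega^2+5\Omega-\tau)x .
\end{array}
\]
The last entry uses $\sum_a[e_{ba},e_{aj}]=4e_{bj}-\tau\delta_{bj}$. The sum is
\[
\big(2\Omega^2-2(\tau-1)\Omega+\tau^2+\tau-\kappa\big)x=2q(y)x .
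\]
Hence $q(y)x=0$.

Now let $\phi\in\ker z$, and consider
\[
\gamma=-\sum_{i,c,a,b}\langle\te_i\te_c\te_a\te_b\rangle\,\te_i\,\om_c(1)\om_a(2)\phi_b\ \in\La^1Q .
\]
The component $\gamma_j$ is obtained by alternating $e_{ck}(1)e_{al}(2)\phi_b$ over the permutations $(c,a,b)$ of $(k,l,j)$, and summing over $k,l$. Since $z\phi=0$, the six terms are the following multiples of $\phi_j$:
\[
\begin{array}{ll}
+\,e_{kk}(1)e_{ll}(2)\phi_j:\ \ (\tau+4)(\tau+8),\quad & -\,e_{lk}(1)e_{kl}(2)\phi_j:\ \ -(\kappa+3\tau+8),\\[2pt]
-\,e_{jk}(1)e_{ll}(2)\phi_k:\ \ -(\tau+8),\quad & -\,e_{kk}(1)e_{jl}(2)\phi_l:\ \ -2(\tau+4),\\[2pt]
+\,e_{jk}(1)e_{kl}(2)\phi_l:\ \ 2,\quad & +\,e_{lk}(1)e_{jl}(2)\phi_k:\ \ \tau+2 .
\end{array}
\]
The last entry uses $\sum_l[e_{lk},e_{jl}]=\tau\delta_{jk}-4e_{jk}$. The sum is $\tau^2+7\tau+12-\kappa=2q(-1)$. Hence $2q(-1)\phi=\gamma\in X^3_{\min}$. \qed

\end{document}
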